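\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOCN}{\mathrm{FOCN}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\Count}[2]{\#{#1}.{#2}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\ar}{ar}
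\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\nqr}{nqr}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sph}{sph}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\same}{same}
\DeclareMathOperator{\isroot}{root}

\title{First-Order Logic with Counting:\\ A Short Way to Hanf Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kuske and Schweikardt proved that, on finite structures of bounded
  degree, each formula of the counting logic $\FOCN(\Ps)$ has an
  equivalent Hanf normal form. They showed how to compute it in 5-fold
  exponential time, and they gave a 4-fold exponential lower bound for
  weak Hanf normal forms.

  We give a short, self-contained proof of all parts of their
  theorem. Tuples are counted by a plain induction on their length,
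  and the lower bound is obtained by evaluating polynomials at two
  points. The simpler arguments also yield more:
  \begin{itemize}
  \item The normal form can be computed in 4-fold exponential time.
  \item The lower bound holds for all Hanf normal forms without number
    quantifiers, even if they use non-linear counting terms.
  \end{itemize}
\end{abstract}

\section{Introduction}

A first-order formula can compare the number of witnesses of a
property with a fixed constant, but it cannot say that this number is
even, or prime, or equal to the number of witnesses of another
property. The logic $\FOCN(\Ps)$ of Kuske and Schweikardt \cite{KS17}
provides one framework for all such statements. Its terms count tuples,
they can be added and multiplied, and their values can be tested by
predicates from an arbitrary collection $\Ps$.

On structures of bounded degree, the truth of a first-order sentence
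depends only on how often each neighbourhood of a certain radius occurs
\cite{Han65,FSV95}. A \emph{Hanf normal form} of the sentence states
this dependence explicitly. Bollig and Kuske \cite{BK12} computed such
normal forms in 3-fold exponential time, and Heimberg, Kuske, and
Schweikardt \cite{HKS16} extended this to ultimately periodic counting
quantifiers. The main theorem of \cite{KS17} covers all of
$\FOCN(\Ps)$. It provides a normal form with explicit bounds on its
radius and on its number of numerical conditions, an algorithm for
computing it, and a lower bound. Its applications include model
checking and query evaluation under updates.

The purpose of this paper is to give a simpler proof of that theorem.
There are three simplifications.
\begin{itemize}
\item The core of the construction is to express a number of tuples as
  a polynomial in the numbers of occurrences of neighbourhoods of
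  single elements. In \cite[Lemma~4.3]{KS17} this is done in four
  cases, by induction on the number of connected components of a
  neighbourhood, along the lines of Kreutzer and Schweikardt
  \cite{KrS14}. Later work on counting also splits tuples into
  connected parts \cite{GS18,vBS26}. We use no such decomposition. We
  sum an arbitrary integer-valued function of neighbourhoods, and one
  subtraction reduces a sum over $k$ variables to sums over $k-1$
  variables. For $k=1$ this is the familiar device of \cite{BK12,HKS16}:
  count all elements of a type, and correct for those near the free
  variables.
\item In \cite{KS17}, each subformula is put into normal form, and the
  next step distinguishes cases according to the truth values of all
  numerical conditions produced so far. We retain the idea of a case
  distinction, but fix the neighbourhood of the free variables first.
  Each subformula then becomes a single numerical condition, and only
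  one truth value per subformula and neighbourhood is needed. This
  saves an exponential, and one estimate bounds both the size of the
  result and the running time.
\item For the lower bound we use the sentences and forests of
  \cite{KS17}, which rest on a construction of Frick and Grohe
  \cite{FG04}. We also keep the idea of a predicate with large gaps.
  The ``rich'' sets of \cite{KS17}, and the arithmetic needed to show
  that they exist, are replaced by an observation on polynomials in
  one variable.
\end{itemize}
No result of these papers is used in our proofs. Numbered references to
\cite{KS17} are to its arXiv version.

The paper is organised as follows. Sections~\ref{sec:logic}
and~\ref{sec:hnf} recall the logic and its normal form, and state the
result as Theorem~\ref{thm:main}. Section~\ref{sec:upper} contains the
construction, and Section~\ref{sec:lower} the lower bound.

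\section{First-order logic with counting and numerical predicates}
\label{sec:logic}

The definitions in this section and the next are those of \cite{KS17}.
We let $\NN=\{0,1,2,\ldots\}$, $\exp_0(n)=n$, and
$\exp_{k+1}(n)=2^{\exp_k(n)}$. Logarithms are to base~2.

A \emph{signature} $\sigma$ is a finite set of relation symbols of
positive arity, and $\size{\sigma}$ is the sum of these arities.
Structures $\A$ have a finite non-empty universe $A$. A
\emph{numerical predicate collection} is a countable set $\Ps$ of names
$\PP$, each with an arity $\ar(\PP)\ge1$ and a meaning
$\sem{\PP}\subseteq\ZZ^{\ar(\PP)}$. It is \emph{unary} if all arities
are~1. There are two sorts of variables: \emph{structure variables}
$x,y,\ldots$ stand for elements, and \emph{number variables}
$\kappa,\ldots$ stand for integers.

\begin{definition}[{$\FOCN(\Ps)[\sigma]$}]
  \emph{Formulas} and \emph{counting terms} are generated as follows.
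  \begin{enumerate}[(1)]
  \item $x_1{=}x_2$ and $S(x_1,\ldots,x_{\ar(S)})$, for $S\in\sigma$,
    are (atomic) formulas.
  \item From formulas $\varphi,\psi$ one obtains the formulas
    $\neg\varphi$, $(\varphi\vee\psi)$, $\exists y\,\varphi$, and
    $\exists\kappa\,\varphi$.
  \item From $\PP\in\Ps$ and counting terms $t_1,\ldots,t_{\ar(\PP)}$
    one obtains the formula $\PP(t_1,\ldots,t_{\ar(\PP)})$.
  \item From a formula $\varphi$ and a non-empty tuple $\ov y$ of
    distinct structure variables one obtains the counting term
    $\Count{\ov y}{\varphi}$, which binds $\ov y$.
  \item Integers, number variables, and sums and products of counting
    terms are counting terms.
  \end{enumerate}
  In a structure $\A$, the value of $\Count{\ov y}{\varphi}$ is the
  number of tuples in $A^{|\ov y|}$ that satisfy $\varphi$ when assigned
  to $\ov y$. The formula $\PP(t_1,\ldots,t_m)$ holds if the tuple of
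  values of the terms is in $\sem{\PP}$. The quantifier $\exists\kappa$
  ranges over $\{0,\ldots,|A|\}$. Everything else has its usual meaning.
\end{definition}

The fragment $\FO(\Ps)$ has no number variables, and it applies
predicates only to terms $\Count{(y)}{\varphi}-k$ with $k\in\NN$. We
write $t^\A$ for the value of a term $t$ without free variables. The
unary predicate $\PP_\exists$ has the meaning $\{1,2,\ldots\}$, and we
abbreviate $\PP_\exists(1)$ by $\true$ and $\PP_\exists(0)$ by $\false$.

For a formula $\varphi$, let $\free(\varphi)$ be its set of free
variables and $\size{\varphi}$ its length, each variable being one
letter. The \emph{number quantifier rank} $\nqr(\varphi)$ is the nesting
depth of the quantifiers $\exists\kappa$, and the \emph{binding rank}
$\br(\varphi)$ is the nesting depth of the constructs $\exists y$ and
$\#\ov y$. The \emph{binding width} $\bw(\varphi)$ is the largest number
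of variables bound by one construct $\exists y$ or $\#\ov y$ (and $0$ if
there is none).

\section{Hanf Normal Form}\label{sec:hnf}

\subsubsection*{Gaifman graph and bounded structures}

Two distinct elements of $\A$ are adjacent in the \emph{Gaifman graph}
if they occur together in a tuple of some relation. We call $\A$
\emph{$d$-bounded} if this graph has degree at most $d$. Formulas are
\emph{$d$-equivalent} if they agree on all $d$-bounded structures under
all assignments. By $\dist^\A(\ov a,b)$ we denote the least distance in
the Gaifman graph from an entry of $\ov a$ to $b$, and
$N_r^\A(\ov a):=\{b\in A:\dist^\A(\ov a,b)\le r\}$. The substructure
induced on a set $B$ is $\A[B]$.

\subsubsection*{Types, spheres, and sphere-formulas}

An \emph{$r$-type with $n$ centres} is a structure with a distinguished
$n$-tuple, such that all elements have distance at most $r$ from this
tuple. We regard the radius $r$ as part of the type. The
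\emph{$r$-sphere} of $\ov a$ in $\A$ is $(\A[N_r^\A(\ov a)],\ov a)$. For
$n=0$ we admit one \emph{empty type}, which is the sphere of the empty
tuple. For $d\ge2$, a $d$-bounded $r$-type with $n$ centres has at most
$nd^{r+1}$ elements, and for $d=2$ it has at most $n(2r+1)$.

For an $r$-type $\tau$ with $n\ge1$ centres, the \emph{sphere-formula}
$\sph_\tau(\ov x)$ is a first-order formula with exactly the free
variables $\ov x=(x_1,\ldots,x_n)$. It expresses that the $r$-sphere of
$\ov x$ is isomorphic to~$\tau$. To do so, it asserts the existence of an
induced copy of $\tau$ with centres $\ov x$, such that the elements at
distance less than $r$ from the centres in $\tau$ have no neighbours
outside the copy.

\subsubsection*{Formulas in Hanf normal form}

A \emph{basic counting term} has the form
$\#_\pi:=\Count{(y)}{\sph_\pi(y)}$ for a type $\pi$ with one centre.
\emph{Simple counting terms} are built by $+$ and $\cdot$ from basic
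counting terms, integers, and number variables. An \emph{atomic
numerical oc-type condition} applies a predicate from
$\Ps\cup\{\PP_\exists\}$ to simple counting terms. Closing these under
Boolean connectives and number quantifiers gives the \emph{numerical
oc-type conditions}.

A formula is in \emph{Hanf normal form}, or an \emph{hnf-formula}, if it
is a Boolean combination of sphere-formulas and numerical oc-type
conditions. Its \emph{number of distinct numerical oc-type conditions}
is the least number of conditions, each atomic or starting with a number
quantifier, from which it can be built in this way. The \emph{locality
radius} of any of these expressions is the largest radius of a type
occurring in it (and $0$ if none occurs).

For unary $\Ps$, a \emph{weak hnf-sentence} is a Boolean combination of
sentences
\begin{equation}\label{eq:weak}
  \PP\Big(\Count{(y)}{\bigvee_{\pi\in\Pi}\sph_\pi(y)}\ -\ k\Big),
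\end{equation}
where $\PP\in\Ps\cup\{\PP_\exists\}$, $k\in\NN$, and $\Pi$ is a finite
set of types with one centre and a common radius.

We can now state the result. For $d<2$, read $\log\log d$ as $0$.

\begin{theorem}\label{thm:main}
  Let $\Ps$ be a numerical predicate collection.
  \begin{enumerate}[(a)]
  \item For all $\sigma$ and $d\in\NN$, each formula
    $\varphi\in\FOCN(\Ps)[\sigma]$ is $d$-equivalent to an hnf-formula
    $\psi$ with $\free(\psi)=\free(\varphi)$ and
    $\nqr(\psi)\le\nqr(\varphi)$, whose locality radius is less than
    $(2\bw(\varphi)+1)^{\br(\varphi)}$, and whose number of distinct
    numerical oc-type conditions is at most
    \begin{equation}\label{eq:bound}
      \exp_4\big(\poly(\size{\varphi}+\size{\sigma})+\log\log d\big).
    \end{equation}
  \item Given $d\ge2$, $\sigma$, and $\varphi$, such a formula $\psi$
    can be computed in time \eqref{eq:bound}. For $d=2$, time
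    $\exp_3(\poly(\size{\varphi}+\size{\sigma}))$ suffices.
  \item There are a unary numerical predicate $\QQ$, a signature
    $\sigma$, and $\FO(\{\QQ\})[\sigma]$-sentences $\varphi_n$ of size
    $\bigO(n)$ with the following property. Let $n\ge1$, and let $\psi$
    be a sentence over the collection $\{\QQ\}$ that is $3$-equivalent
    to $\varphi_n$. If $\psi$ is a weak hnf-sentence, it has at least
    $\exp_4(n)$ distinct subformulas of the form \eqref{eq:weak}. If
    $\psi$ is an hnf-sentence with $\nqr(\psi)=0$, it has at least
    $\exp_4(n)$ distinct numerical oc-type conditions.
  \end{enumerate}
\end{theorem}

This is \cite[Theorem~3.2]{KS17} with two improvements: there, the time
bound in (b) has $\exp_5$ in place of $\exp_4$, and (c) is stated for
weak hnf-sentences. Since $\nqr(\varphi_n)=0$, our part (c) applies to
every normal form allowed in (a). So neither (a) nor (b) holds with
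$\exp_3$ in place of $\exp_4$.

\section{Construction of hnf-formulas for $\FOCN(\Ps)$}\label{sec:upper}

Fix $\sigma$ and $d\ge2$; part (a) for $d<2$ follows from the case
$d=2$. Let $\LL_r(n)$ be a list with one representative of each
isomorphism class of $d$-bounded $r$-types with $n$ centres. For
$d$-bounded $\A$ and $\ov a\in A^n$, let $\tp_r^\A(\ov a)\in\LL_r(n)$
represent the $r$-sphere of $\ov a$. The following lemma shows that this
sphere is indeed an $r$-type, and that it can be computed inside any
larger sphere containing it.

\begin{lemma}\label{lem:restrict}
  If $N_r^\A(\ov a)\subseteq B\subseteq A$, then $\ov a$ has the same
  $r$-sphere in $\A[B]$ as in $\A$.
\end{lemma}
\begin{proof}
  Distances in $\A[B]$ are at least those in $\A$. Conversely, consider
  a path of length at most $r$ in $\A$ that starts in $\ov a$. Each of
  its edges stems from a tuple with an entry at distance less than $r$
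  from $\ov a$. This tuple lies in $N_r^\A(\ov a)\subseteq B$, so the
  path exists in $\A[B]$, too.
\end{proof}

The next lemma is the main step. Allowing arbitrary integer weights $f$
is what makes its induction work.

\begin{lemma}\label{lem:sum}
  Let $n,k,r\ge0$ and $R\ge r+k(2r+1)$. For every function
  $f\colon\LL_r(n{+}k)\to\ZZ$ and every $\rho\in\LL_R(n)$ there is a
  simple counting term $t_{f,\rho}$, without number variables and of
  locality radius at most $R$, such that
  \[
    \sum_{\ov b\in A^k} f\big(\tp_r^\A(\ov a,\ov b)\big)
    \ =\ t_{f,\rho}^\A
  \]
  for all $d$-bounded $\A$ and all $\ov a\in A^n$ with
  $\tp_R^\A(\ov a)=\rho$.
\end{lemma}
\begin{proof}
  We use induction on $k$, for all $n$, $R$, $f$, and $\rho$
  simultaneously. Let $\ov e$ be the centres of $\rho$, and let
  $\rho_0:=\tp_r^\rho(\ov e)$. For $\A$ and $\ov a$ as in the statement,
  Lemma~\ref{lem:restrict} gives $\rho_0=\tp_r^\A(\ov a)$. So for $k=0$
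  we take the integer $t_{f,\rho}:=f(\rho_0)$.

  Let $k\ge1$ and $R':=R-(2r+1)\ge r+(k-1)(2r+1)$. For $r$-types
  $\tau_1,\tau_2$, let $\tau_1\uplus\tau_2$ represent their disjoint
  union, with the centres of $\tau_1$ listed first. For
  $\tau\in\LL_r(n{+}k)$ with centres $(\ov u,\ov v)$, where $|\ov u|=n$,
  put
  \[
    g(\tau)\ :=\ f(\tau)-
      f\big(\tp_r^\tau(\ov u)\uplus\tp_r^\tau(\ov v)\big).
  \]
  The sets $N_r^\tau(\ov u)$ and $N_r^\tau(\ov v)$ cover $\tau$. If
  $\dist^\tau(\ov u,v_i)>2r+1$ for all $i$, they are disjoint and no
  edge joins them, so $g(\tau)=0$. Hence $g=g_1+\cdots+g_k$, where
  $g_i(\tau):=g(\tau)$ if $i$ is the least index with
  $\dist^\tau(\ov u,v_i)\le2r+1$, and $g_i(\tau):=0$ otherwise. Define
  $h\colon\LL_r(k)\to\ZZ$ by $h(\tau'):=f(\rho_0\uplus\tau')$. By
  Lemma~\ref{lem:restrict}, all $\ov b\in A^k$ satisfy
  \begin{equation}\label{eq:split}
    f\big(\tp_r^\A(\ov a,\ov b)\big)\ =\
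    h\big(\tp_r^\A(\ov b)\big)+
    \sum_{i=1}^k g_i\big(\tp_r^\A(\ov a,\ov b)\big).
  \end{equation}
  To sum a term on the right over $\ov b$, we fix one entry $b$ of
  $\ov b$ and apply the induction hypothesis, with radius $R'$, to the
  other $k-1$ entries.

  For $h$ we fix the first entry, and obtain
  \[
    \sum_{\ov b\in A^k}h\big(\tp_r^\A(\ov b)\big)
    \ =\ \sum_{b\in A}t^\A_{h,\,\tp_{R'}^\A(b)}
    \ =\ \sum_{\pi\in\LL_{R'}(1)}\#_\pi^\A\cdot t_{h,\pi}^\A\,.
  \]
  For $g_i$ we fix the $i$-th entry. Let $g_i'$ be $g_i$ with the
  centres reordered so that $v_i$ comes directly after $\ov u$. As
  distances in a sphere are at least those in $\A$, only elements
  $b\in N^\A_{2r+1}(\ov a)$ contribute. Thus
  \[
    \sum_{\ov b\in A^k}g_i\big(\tp_r^\A(\ov a,\ov b)\big)
    \ =\ \sum_{b\in N_{2r+1}^\A(\ov a)}
          t^\A_{g_i',\,\tp_{R'}^\A(\ov a,b)}\,.
  \]
  For these $b$ we have $N_{R'}^\A(\ov a,b)\subseteq N_R^\A(\ov a)$. By
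  Lemma~\ref{lem:restrict}, the range of $b$ and the types
  $\tp_{R'}^\A(\ov a,b)$ can therefore be read off from $\rho$. So
  \eqref{eq:split} shows that we can take
  \[
    t_{f,\rho}\ :=\ \sum_{\pi\in\LL_{R'}(1)}\#_\pi\cdot t_{h,\pi}
    \ +\ \sum_{i=1}^k\ \sum_{e\in N_{2r+1}^\rho(\ov e)}
         t_{g_i',\,\tp_{R'}^\rho(\ov e,e)}\,.
  \]
  This includes the case $n=0$, where the double sum is empty.
\end{proof}

Now let $\varphi$ be the input formula. Replace each subformula
$\exists y\,\theta$ by $\PP_\exists(\Count{(y)}{\theta})$, and rename
bound structure variables so that none is bound twice or also occurs
free. This preserves $\free$, $\nqr$, $\br$, and $\bw$, and it increases
the size by at most a constant factor. With $w:=\bw(\varphi)$, define
\[
  r_0:=0,\qquad r_{j+1}:=r_j+w(2r_j+1),
  \qquad\text{so that}\qquad 2r_j+1=(2w+1)^j.
\]

\begin{lemma}\label{lem:translate}
  Let $\theta$ be a subformula of $\varphi$, and let $j\ge\br(\theta)$.
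  Let $\ov x$ be a tuple of $n$ distinct structure variables that
  includes those free in $\theta$ and none that is bound in $\theta$.
  For every $\rho\in\LL_{r_j}(n)$ there is a numerical oc-type condition
  $\theta_\rho$ of locality radius at most $r_j$, with the same free
  number variables $\ov\kappa$ and the same number quantifier rank as
  $\theta$, such that
  \[
    \A\models\theta[\ov a,\ov c]\quad\iff\quad
    \A\models\theta_\rho[\ov c]
  \]
  for all $d$-bounded $\A$, all $\ov a\in A^n$ with
  $\tp_{r_j}^\A(\ov a)=\rho$, and all $\ov c\in\ZZ^{|\ov\kappa|}$.
\end{lemma}
\begin{proof}
  We use induction on $\theta$. For atomic $\theta$, let $\theta_\rho$
  be $\true$ if the centres of $\rho$ satisfy $\theta$ in $\rho$, and
  $\false$ otherwise. Further, put
  \[
    (\neg\theta)_\rho:=\neg\theta_\rho,\qquad
    (\theta\vee\theta')_\rho:=(\theta_\rho\vee\theta'_\rho),\qquad
    (\exists\kappa\,\theta)_\rho:=\exists\kappa\,\theta_\rho.
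  \]

  It remains to treat $\theta=\PP(t_1,\ldots,t_m)$. Its terms are built
  by $+$ and $\cdot$ from integers, number variables, and terms
  $\Count{\ov y_1}{\theta_1},\ldots,\Count{\ov y_p}{\theta_p}$. If
  $p=0$, take $\theta_\rho:=\theta$. Otherwise $j\ge1$, and we put
  $r:=r_{j-1}$ and $L_i:=\LL_r(n+|\ov y_i|)$. The induction hypothesis,
  applied to $\theta_i$, $j-1$, and $(\ov x,\ov y_i)$, gives a condition
  $\theta_{i,\tau}$ for each $\tau\in L_i$.

  Consider a tuple $\ov f=(f_1,\ldots,f_p)$ of functions
  $f_i\colon L_i\to\{0,1\}$. Let $\chi_{\ov f}$ be the conjunction, over
  all $i$ and $\tau\in L_i$, of $\theta_{i,\tau}$ if $f_i(\tau)=1$ and of
  $\neg\theta_{i,\tau}$ if $f_i(\tau)=0$. As
  $r_j\ge r+|\ov y_i|(2r+1)$, Lemma~\ref{lem:sum} provides terms
  $t_{f_i,\rho}$. Replacing each $\Count{\ov y_i}{\theta_i}$ in $\theta$
  by $t_{f_i,\rho}$ gives an atomic numerical oc-type condition
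  $\alpha_{\ov f}$. We set
  \[
    \theta_\rho\ :=\ \bigvee_{\ov f}\
       \big(\chi_{\ov f}\wedge\alpha_{\ov f}\big).
  \]
  Given $\A$, $\ov a$, and $\ov c$, exactly one $\chi_{\ov f}$ holds.
  For this $\ov f$, the induction hypothesis says that
  $\A\models\theta_i[\ov a,\ov b,\ov c]$ if and only if
  $f_i(\tp_r^\A(\ov a,\ov b))=1$. So $\Count{\ov y_i}{\theta_i}$ has the
  value $\sum_{\ov b}f_i(\tp_r^\A(\ov a,\ov b))=t_{f_i,\rho}^\A$, and
  $\theta$ has the same truth value as $\alpha_{\ov f}$.

  The locality radius is at most $r_j$. The free number variables and
  the number quantifier rank are preserved, because each $L_i$ is
  non-empty and the terms $t_{f_i,\rho}$ have no number variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
  Let $\ov x$ list the $n$ free structure variables of $\varphi$, and
  let $R:=r_{\br(\varphi)}=\frac12\big((2w+1)^{\br(\varphi)}-1\big)$.
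  By Lemma~\ref{lem:translate}, the hnf-formula
  \[
    \psi\ :=\ \bigvee_{\rho\in\LL_R(n)}
      \big(\sph_\rho(\ov x)\wedge\varphi_\rho\big)
  \]
  is $d$-equivalent to $\varphi$ (for $n=0$, omit the sphere-formula).
  It has the same free variables and the same number quantifier rank as
  $\varphi$, and its locality radius is at most $R$. Its number of
  distinct numerical oc-type conditions is at most $\size{\psi}$, so it
  only remains to bound the time needed to write $\psi$ down.

  Let $s:=\size{\varphi}+\size{\sigma}$, so that $R<(2s+1)^s$. Every
  type in the construction has radius at most $R$ and at most $s$
  centres. It thus has at most $m:=sd^{R+1}$ elements. Put $N:=2^{m^s}$.
  Trying all structures on subsets of $\{1,\ldots,m\}$, all choices of
  centres, and all bijections, we compute the required lists $\LL_r(n')$
  in time $N^{\bigO(1)}$. The same time suffices to compute a sphere
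  inside a type, to find a representative, or to write a sphere-formula.

  The proofs of Lemmas~\ref{lem:translate} and~\ref{lem:sum} form a
  recursive procedure of depth at most $2s$, which never evaluates a
  numerical predicate. The functions passed to Lemma~\ref{lem:sum} are
  tables of length $N^{\bigO(1)}$. Their entries have absolute value at
  most $2^s$, since the maximum starts at $\le1$ and at most doubles at
  each level. There are at most $2^{N^{\bigO(1)}}$ tuples $\ov f$. So
  each call does $2^{N^{\bigO(1)}}$ steps of its own, and it makes at
  most that many recursive calls and copies of their results. As
  $s\le N$, the total time is at most
  \[
    \big(2^{N^{\bigO(1)}}\big)^{2s+1}\ =\ 2^{N^{\bigO(1)}}
    \ =\ \exp_2\big(\bigO(m^s)\big).
  \]
  Since $m^s\le d^{2^{\poly(s)}}=\exp_2(\poly(s)+\log\log d)$, this is
  within \eqref{eq:bound}. For $d=2$ we can take $m:=s(2R+1)$ instead.
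  Then $m^s\le2^{\poly(s)}$, and the time is $\exp_3(\poly(s))$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We now prove Theorem~\ref{thm:main}(c). Let $\QQ$ be the unary predicate
whose meaning is
\[
  Q\ :=\ \{\exp_k(1):k\in\NN\}\ =\ \{1,2,4,16,65536,\ldots\}.
\]
For large $q\in Q$, the identity is the only polynomial by which our
predicates can tell $q$ from $2q$:

\begin{lemma}\label{lem:gaps}
  Let $p\in\ZZ[Y]$ with $p\ne Y$, and let $\PP\in\{\QQ,\PP_\exists\}$.
  For all sufficiently large $q\in Q$ we have $2q\notin Q$ and
  \[
    p(q)\in\sem{\PP}\quad\iff\quad p(2q)\in\sem{\PP}.
  \]
\end{lemma}
\begin{proof}
  A non-constant polynomial $p'\in\ZZ[Y]$ other than $Y$ satisfies
  $\log q<|p'(q)|<2^q$ and $p'(q)\ne q$ for all large $q$. For large
  $q\in Q$ this gives $p'(q)\notin Q$, because $\log q$ and $2^q$ are the
  neighbours of $q$ in $Q$. In particular, $2q\notin Q$.

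  The equivalence is trivial for constant $p$. Otherwise, the above
  applies to $p(Y)$, and also to $p(2Y)$, whose leading coefficient is
  even. So for large $q\in Q$, neither $p(q)$ nor $p(2q)$ is in $Q$, and
  both have the sign of the leading coefficient of $p$.
\end{proof}

We take the structures and sentences from \cite[Section~6]{KS17}. Let
$\sigma=\{E_0,E_1,X\}$, with $E_0,E_1$ binary and $X$ unary, and let
$n\ge1$. A \emph{tree} has as its universe the binary words of length at
most $2^n$. The relation $E_b$ links each word to its extension by the
bit $b$, and $X$ is arbitrary. Let $\T_n$ be the set of trees whose root
is not in $X$. For $T\in\T_n$, let $\mu(T)$ result from adding the root
to $X$. For $\ov u,\ov v\in\NN^{\T_n}$, not both zero, the \emph{forest}
$\F(\ov u,\ov v)$ is the disjoint union of $u_T$ copies of $T$ and $v_T$
copies of $\mu(T)$, for all $T\in\T_n$. Forests are $3$-bounded.

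\begin{lemma}\label{lem:sentences}
  There are $\FO(\{\QQ\})[\sigma]$-sentences $\varphi_n$ of size
  $\bigO(n)$ such that
  \[
    \F(\ov u,\ov v)\models\varphi_n\quad\iff\quad
    \sum_{T\,:\,v_T>0}u_T\ \in\ Q.
  \]
\end{lemma}
\begin{proof}
  As in \cite{FG04}, we use the standard doubling trick. With fresh
  variables $x'',y''$ and a fresh 4-tuple $\ov z$ at each step, define
  \begin{align*}
    \same_0(x,x',y,y')&:=(x{=}x'\wedge y{=}y')\vee
       \bigvee_{b\in\{0,1\}}\big(E_b(x,x')\wedge E_b(y,y')\big),\\
    \same_{i+1}(x,x',y,y')&:=\exists x''\exists y''\,\forall\ov z\,
       \Big(\big(\ov z{=}(x,x'',y,y'')\vee\ov z{=}(x'',x',y'',y')\big)
       \to\same_i(\ov z)\Big).
  \end{align*}
  By induction, $\same_i$ has size $\bigO(i+1)$, and it says that some
  word of length at most $2^i$ leads both from $x$ to $x'$ and from $y$
  to $y'$. Let $\isroot(x):=\neg\exists z\,(E_0(z,x)\vee E_1(z,x))$ and
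  \begin{align*}
    \eta_n(x)\ :=\ {}&\isroot(x)\wedge\neg X(x)\wedge
       \exists y\,\Big(\isroot(y)\wedge X(y)\wedge{}\\
    &\qquad\forall x'\forall y'\,
       \big((\same_n(x,x',y,y')\wedge x'{\ne}x)\to
            (X(x')\leftrightarrow X(y'))\big)\Big).
  \end{align*}
  This formula defines the roots of the copies of those $T\in\T_n$ for
  which $v_T>0$. So we can take
  $\varphi_n:=\QQ(\Count{(x)}{\eta_n(x)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
  In both cases of the statement, $\psi$ is a Boolean combination of
  distinct sentences $\PP_1(t_1),\ldots,\PP_\ell(t_\ell)$ with
  $\PP_i\in\{\QQ,\PP_\exists\}$, and we must show $\ell\ge\exp_4(n)$.
  Each $t_i$ is an integer polynomial in terms $\Count{(y)}{\theta(y)}$,
  where $\theta$ is a sphere-formula or a disjunction of such. The
  spheres of a node lie within its own tree, so the value of
  $\Count{(y)}{\theta(y)}$ in $\F(\ov u,\ov v)$ is a linear form in
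  $\ov u,\ov v$ with coefficients in $\NN$. Thus the value of $t_i$ is
  $p_i(\ov u,\ov v)$ for an integer polynomial $p_i$.

  For a non-empty set $B\subseteq\T_n$, let
  $\lambda_B:=\sum_{T\in B}u_T$. We claim that
  $p_i(\ov u,\ov 0)=\lambda_B$, as polynomials, for some $i$.

  Suppose not, and set $v_T:=0$ for all $T\notin B$. Each polynomial
  $p_i-\lambda_B$ remains non-zero, since it does so even if all $v_T$
  are set to $0$. Hence their product is non-zero at some point whose
  remaining coordinates are positive integers. Let $q_0$ be the value of
  $\lambda_B$ at this point. Choose $T_0\in B$, and increase the
  coordinate $u_{T_0}$ by $q-q_0$ while keeping all others fixed. For
  each integer $q\ge q_0$ this gives a forest $\F_q$, and
  Lemma~\ref{lem:sentences} yields
  \[
    \F_q\models\varphi_n\quad\iff\quad q\in Q.
  \]
  The value of $t_i$ in $\F_q$ is $\hat p_i(q)$ for a polynomial
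  $\hat p_i\in\ZZ[Y]$, and $\hat p_i\ne Y$ because
  $\hat p_i(q_0)\ne q_0$. By Lemma~\ref{lem:gaps}, for large $q\in Q$ the
  forests $\F_q$ and $\F_{2q}$ agree on every $\PP_i(t_i)$, and hence on
  $\psi$. But they disagree on $\varphi_n$. This contradiction proves
  the claim.

  Different sets $B$ have different polynomials $\lambda_B$, so
  $\ell\ge2^{|\T_n|}-1$. A tree has $2^{2^n+1}-2>2^{2^n}$ nodes besides
  its root. Therefore $|\T_n|>\exp_3(n)$, and $\ell\ge\exp_4(n)$.
\end{proof}

Theorem~\ref{thm:main}(c), like its original, asks for one suitable
predicate. For linear counting terms, \cite[Theorem~6.3]{KS17} shows in
addition that every rich predicate is suitable. We neither use nor
reprove that statement.

\end{document}
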